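\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title{On the fourth-power moment of $\Delta(x)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Zhai's asymptotic formula for $\int_2^T\Delta^4(x)\,dx$, where $\Delta(x)$ is the remainder in the divisor problem. His error term $O(T^{53/28+\varepsilon})$ comes out in the sharper form $O(T^{17/9+\varepsilon})$. The proof quotes only Voronoi's formula, the second derivative test and the divisor bound, and it avoids the theorem of Robert and Sargos. One further application of Cauchy's inequality gives Kong's error term $O(T^{15/8+\varepsilon})$.
\end{abstract}

\section{Introduction and main results}

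Write $d(n)$ for the number of divisors of $n$, and put
$$\Delta(x)=\sum_{n\le x}d(n)-x\log x-(2\gamma-1)x.$$
One expects that $\Delta(x)\ll x^{1/4+\varepsilon}$, and the known moments of $\Delta(x)$ confirm this on average. For the fourth power, Tsang \cite{Ts} obtained
\begin{equation}\label{moment}
\int_2^T\Delta^4(x)\,dx=\frac{3c_2}{64\pi^4}T^2+O(T^{2-\vartheta+\varepsilon})
\end{equation}
with $\vartheta=1/23$. Here $c_2=c(d)$, where
$$c(f):=\sum_{\sqrt{n_1}+\sqrt{n_2}=\sqrt{n_3}+\sqrt{n_4}}
\frac{f(n_1)f(n_2)f(n_3)f(n_4)}{(n_1n_2n_3n_4)^{3/4}}.$$

Ivi\'c and Sargos \cite{IS} reached $\vartheta=1/12$. The main theorem of Zhai \cite{Z} is that $\vartheta=3/28$ is admissible. Its proof combines the spacing theorem of Robert and Sargos \cite{RS}, an estimate of \cite{IS} for the distribution of $\beta+\alpha\sqrt k$ modulo one, and Tsang's lower bound for a non-zero signed sum of four square roots. Kong \cite{K} sharpened that lower bound and obtained $\vartheta=1/8$, the best value recorded in the recent survey \cite{Zs}. We know Kong's thesis through \cite{Zs} and \cite{LZ}. In \cite{LZ} the sharper lower bound is used together with the counting lemmas of \cite{Z}, and hence with \cite{RS}.

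In this paper we prove the following result without any of these three tools.

\begin{theorem}\label{t1}
For $T\ge2$,
$$\int_2^T\Delta^4(x)\,dx=\frac{3c_2}{64\pi^4}T^2+O(T^{17/9+\varepsilon}).$$
\end{theorem}

Since $17/9=476/252<477/252=53/28$, this contains Theorem 1 of \cite{Z}. Its proof is complete at the end of Section 3. A small addition then recovers Kong's exponent.

\begin{theorem}\label{t2}
The formula \eqref{moment} holds with $\vartheta=1/8$.
\end{theorem}

The two corollaries of \cite{Z} follow with the same saving. Let $r(n)$ count the representations of $n$ as a sum of two squares, and put $P(x)=\sum_{n\le x}r(n)-\pi x$. For a holomorphic cusp form of weight $\kappa$ on $SL_2(\mathbb Z)$ with Fourier coefficients $a(n)$, put $A(x)=\sum_{n\le x}a(n)$ and $\tilde a(n)=a(n)n^{-(\kappa-1)/2}$.

\begin{corollary}
For $T\ge2$,
$$\int_2^TP^4(x)\,dx=\frac{3c(r)}{16\pi^4}T^2+O(T^{15/8+\varepsilon}).$$
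\end{corollary}

\begin{corollary}
For $T\ge2$,
$$\int_1^TA^4(x)\,dx=\frac{3c(\tilde a)}{64\kappa\pi^4}T^{2\kappa}+O(T^{2\kappa-1/8+\varepsilon}).$$
\end{corollary}

The companion result of \cite{Z} on the error term $E(t)$ in the mean square of $\zeta(s)$ rests on Atkinson's formula, and is not considered here.

\medskip
{\bf Remark.} As in \cite{Ts}, the problem is to count the solutions of
$$0<|\pm\sqrt{n_1}\pm\sqrt{n_2}\pm\sqrt{n_3}\pm\sqrt{n_4}|\le\delta .$$
For small $\delta$, the bounds used in \cite{IS} and \cite{Z} contain a term independent of $\delta$. That term is later divided by the least possible $\delta$, so it has to be very sharp. We square the inequality once and view it as a question about two square roots modulo one. This gives a bound \emph{proportional to $\delta$}, which settles all $n_i\le\delta^{-4/9}$. Beyond that range a crude mean value estimate is enough. The same estimate bounds the tail of the series $c_2$, and all choices of signs are treated together.

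\medskip
{\bf Notations.} We write $e(t)=e^{2\pi it}$ and $\|t\|=\min_{h\in\mathbb Z}|t-h|$. By $n\sim N$ we mean $N/2<n\le N$. The letters $K$ and $N_i$ run over the powers $1,2,4,\dots$ of two. The number $\varepsilon>0$ is arbitrarily small and may change from line to line, and implied constants may depend on it. The divisor bound is $d(n)\ll n^\varepsilon$.

\section{The spacing of sums of four square roots}

For signs $\sigma_i=\pm1$ and positive integers $n_i$ $(1\le i\le 4)$, put
$$\eta=\sum_{i=1}^4\sigma_i\sqrt{n_i},\qquad w=(n_1n_2n_3n_4)^{-3/4}.$$
Summing over both the signs and the integers, define
$$W(K;\delta)=\sum_{\substack{\max n_i\sim K\\ |\eta|\le\delta}}w,\qquad
W^*(K;\delta)=\sum_{\substack{\max n_i\sim K\\ 0<|\eta|\le\delta}}w .$$
Dropping the condition on $\eta$ gives
\begin{equation}\label{trivial}
W^*(K;\delta)\le W(K;\delta)\ll K.
\end{equation}
In bounding either sum we may suppose, by symmetry, that $n_1\le n_2\le n_3\le n_4$. Then $3\sqrt{n_3}\ge\sqrt{n_4}-\delta$, so
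\begin{equation}\label{twolarge}
n_3\asymp n_4\asymp K\qquad\text{if }\ \delta\le\tfrac12K^{1/2}.
\end{equation}

Lemma \ref{large} is used for large $K$. It is a weak form of Lemmas 5 and 6 of \cite{IS}, which we get from the standard passage between counting and mean values. Lemma \ref{roots} is a classical fact about quadratic congruences. The argument for Lemma \ref{pairs} appears in Xiao \cite[Lemma 2.7]{X}, where it is shown that $\|\sqrt a-\sqrt b\|\le\delta$ has $O(A^\varepsilon(A+\delta A^2))$ solutions with $a,b\sim A$. We need unequal ranges, and we need the fact that the term $A$ disappears once exact coincidences are excluded. Lemma \ref{small} is used for small $K$. Merging variables by the divisor bound is a device of \cite[(2.16)]{IS}, where all four are merged into one; here they are merged in pairs. All four lemmas are proved in full.

\begin{lemma}\label{large}
For $\delta\ge0$ we have
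$$W(K;\delta)\ll K^\varepsilon(K^{-1/2}+\delta K^{1/2}).$$
\end{lemma}

\begin{proof}
By \eqref{trivial} we may assume $\delta\le\frac12K^{1/2}$. Divide the variables into $O(\log^3 2K)$ boxes $n_i\sim N_i$, where $N_i\le K$ and, by \eqref{twolarge}, $N_3\asymp N_4=K$. Let $\mathcal A$ be the number of solutions of $|\eta|\le\delta$ in one box, with fixed signs. Put
$$S_i(t)=\sum_{n\sim N_i}e(t\sqrt n),\qquad N=(N_1N_2)^{1/2},\qquad
\frac1{2U}=\delta+(NK)^{-1/2},$$
so that $U\le(NK)^{1/2}\le K$. Fej\'er's kernel
$$\frac1U\int_{-U}^U\Bigl(1-\frac{|t|}U\Bigr)e(t\eta)\,dt
=\Bigl(\frac{\sin\pi U\eta}{\pi U\eta}\Bigr)^2$$
is non-negative, and is at least $4/\pi^2$ for $|\eta|\le\delta$. Hence
$$\mathcal A\ll\frac1U\int_0^U|S_1S_2S_3S_4|\,dt.$$

The second derivative test \cite[Theorem 5.9]{Ti} states that
$\sum_{n\sim M}e(f(n))\ll M\mu^{1/2}+\mu^{-1/2}$ if $f$ is real and $|f''|\asymp\mu$ on $[M/2,M]$. We apply it to $S_3$ and $S_4$ with $\mu=tK^{-3/2}$. Together with the trivial bound, it gives
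$$|S_3S_4|\ll tK^{1/2}+\min(K^2,K^{3/2}/t)\qquad(t>0).$$
For $i=1,2$ we use $|S_i|\le N_i$ and
$$\int_0^U|S_i|^2dt\ll UN_i+\sum_{\substack{m,n\sim N_i\\ m\ne n}}\frac{N_i^{1/2}}{|m-n|}
\ll N_i(NK)^{1/2}\log2K.$$
Therefore, by Cauchy's inequality,
\begin{align*}
\mathcal A&\ll K^{1/2}\int_0^U|S_1S_2|\,dt+\frac{N^2}U\int_0^K\min(K^2,K^{3/2}/t)\,dt\\
&\ll(N^{3/2}K+U^{-1}N^2K^{3/2})\log2K\\
&\ll(N^{3/2}K+\delta N^2K^{3/2})\log2K.
\end{align*}
In this box $w\asymp(NK)^{-3/2}$, and the lemma follows because $N\le K$.
\end{proof}

\begin{lemma}\label{roots}
Let $q\in\mathbb N$ and $J>0$. There are at most $4Jd^2(q)$ pairs $(j,\,c\bmod q)$ with $0<|j|\le J$ and $c^2\equiv j\pmod q$.
\end{lemma}

\begin{proof}
Fix $j$ and one root $c_0$, if there is any. Every root $c$ satisfies $q\mid(c-c_0)(c+c_0)$, so there is a factorization $q=q_1q_2$ with $q_1\mid c-c_0$ and $q_2\mid c+c_0$. The factorization determines $c$ modulo $q/g$, where $g=\gcd(q_1,q_2)$. Moreover $g$ divides $q$ and $2c_0$, hence also $2j$. So there are at most $2d(q)\gcd(j,q)$ roots. Finally,
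$$\sum_{0<|j|\le J}\gcd(j,q)\le\sum_{k\mid q}k\cdot\frac{2J}k=2Jd(q),$$
which proves the lemma.
\end{proof}

\begin{lemma}\label{pairs}
Let $A\ge B\ge1$ and $\delta>0$. Let $\mathcal N(A,B;\delta)$ count the pairs of positive integers $a\le A$, $b\le B$ such that $0<\|\sqrt a\pm\sqrt b\|\le\delta$ for at least one choice of sign. Then
$$\mathcal N(A,B;\delta)\ll\delta A^{3/2+\varepsilon}B^{1/2}.$$
\end{lemma}

\begin{proof}
Fix the sign, put $\beta=\pm\sqrt b$, and write
$$\sqrt a+\beta=h+\theta,\qquad h\in\mathbb Z,\quad |h|\le3\sqrt A,\quad
0<|\theta|\le\min(\delta,\tfrac12).$$
If $h=0$, then $0<|a-b|\le2\delta\sqrt A$. This allows at most $4\delta A^{1/2}B$ pairs, which is acceptable.

Now fix $h\ne0$, and consider the integers
$$c=h^2+b-a,\qquad j=c^2-4h^2b.$$
They determine $b$, and then $a$. The two factors of $j$ are
\begin{align*}
c-2h\beta&=(h-\beta)^2-a=-\theta(2\sqrt a-\theta),\\
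c+2h\beta&=(h+\beta)^2-a=(2\beta-\theta)(2h+\theta).
\end{align*}
Neither vanishes, since $0<|\theta|\le\frac12$. Thus
$$0<|j|\ll\delta|h|\sqrt{AB},\qquad |c|\ll|h|\sqrt A,\qquad c^2\equiv j\pmod{h^2}.$$
By Lemma \ref{roots} there are $O(\delta|h|A^{1/2+\varepsilon}B^{1/2})$ possibilities for $(j,\,c\bmod h^2)$. Since $|h|\le3\sqrt A$, each residue class contains $O(\sqrt A/|h|)$ possible values of $c$. So each $h$ contributes $O(\delta A^{1+\varepsilon}B^{1/2})$ pairs, and there are $O(\sqrt A)$ values of $h$.
\end{proof}

\begin{lemma}\label{small}
For $\delta>0$ we have
$$W^*(K;\delta)\ll\delta K^{7/4+\varepsilon}.$$
\end{lemma}

\begin{proof}
If $\delta\ge\frac18K^{-1/2}$, then \eqref{trivial} gives $W^*(K;\delta)\ll\delta K^{3/2}$. So let $\delta<\frac18K^{-1/2}$, and write $\eta=u+v$ with
$$u=\sigma_1\sqrt{n_1}+\sigma_4\sqrt{n_4},\qquad v=\sigma_2\sqrt{n_2}+\sigma_3\sqrt{n_3}.$$
If $u=v$, then $0<|u|\le\delta/2$. This is impossible, because a non-zero $u$ has $|u|\ge\frac12K^{-1/2}$. Hence
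$$0<|u^2-v^2|=|\eta|\,|u-v|\le4\delta K^{1/2}<\tfrac12.$$
Let $a$ be the larger and $b$ the smaller of $4n_1n_4$ and $4n_2n_3$. Then $u^2-v^2$ differs from $\pm\sqrt a\pm\sqrt b$ by an integer. With \eqref{twolarge} we obtain
$$0<\|\sqrt a\pm\sqrt b\|\le4\delta K^{1/2},\qquad K\ll b\le a\le4K^2.$$
By the divisor bound each pair $(a,b)$ arises $O(K^\varepsilon)$ times, with weight $w=8(ab)^{-3/4}$. Dividing $a$ and $b$ into dyadic ranges, we get
\begin{equation}\label{reduction}
W^*(K;\delta)\ll K^\varepsilon\max_{K\ll B\le A\le4K^2}(AB)^{-3/4}\,\mathcal N(A,B;4\delta K^{1/2}).
\end{equation}
By Lemma \ref{pairs}, the expression under the maximum is
$\ll\delta K^{1/2+\varepsilon}A^{3/4}B^{-1/4}\ll\delta K^{7/4+\varepsilon}$.
\end{proof}

We use Lemma \ref{small} for $K\le\delta^{-4/9}$ and Lemma \ref{large} for $K>\delta^{-4/9}$. This gives, for all $K$ and all $\delta>0$,
\begin{equation}\label{key}
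W^*(K;\delta)\ll K^\varepsilon(\delta^\lambda+\delta K^{1/2})
\end{equation}
with $\lambda=2/9$.

\section{Proof of Theorem \ref{t1}}

Let $T\ge10$, and let $y$ be the power of two with $y\sim T^{3/4}$. The truncated Voronoi formula (see \cite[Chapter 3]{I} or \cite[(1.14)]{IS}), valid for $2\le y\ll x$, is
\begin{equation}\label{voronoi}
\Delta(x)=\mathcal R(x)+O(x^{1/2+\varepsilon}y^{-1/2}),
\end{equation}
where
$$\mathcal R(x)=\frac{x^{1/4}}{\pi\sqrt2}\sum_{n\le y}\frac{d(n)}{n^{3/4}}
\cos\Bigl(4\pi\sqrt{nx}-\frac\pi4\Bigr).$$
Following Tsang \cite{Ts}, we expand the fourth power. With $g=w\prod_id(n_i)$ and $s=\sum_i\sigma_i$, we have
\begin{equation}\label{expand}
\mathcal R^4(x)=\frac{x}{64\pi^4}\sum_{\sigma_i=\pm1}\ \sum_{n_i\le y}
g\cos\Bigl(4\pi\eta\sqrt x-\frac{\pi s}4\Bigr).
\end{equation}

Consider first the terms with $\eta=0$. There are none with $s=\pm4$, and the cosine vanishes when $s=\pm2$. Each of the six choices of signs with $s=0$ gives the part of the series $c_2$ in which all $n_i\le y$. By Lemma \ref{large} with $\delta=0$, the rest of that series is
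$$\ll\sum_{K>y}K^\varepsilon W(K;0)\ll y^{-1/2+\varepsilon}.$$
In particular $c_2$ converges. The terms with $\eta=0$ in \eqref{expand} therefore add up to
\begin{equation}\label{diagonal}
\frac{3c_2}{32\pi^4}\,x+O(xT^{-3/8+\varepsilon}).
\end{equation}

Now let $\eta\ne0$, and let $k\ge0$ be the least integer with $|\eta|\le2^kT^{-1/2}$. Then $k\ll\log T$. The trivial estimate and an integration by parts give
$$\int_T^{2T}x\cos\Bigl(4\pi\eta\sqrt x-\frac{\pi s}4\Bigr)dx
\ll\min\Bigl(T^2,\frac{T^{3/2}}{|\eta|}\Bigr)\ll2^{-k}T^2.$$
By \eqref{key}, the contribution of these terms to $\int_T^{2T}\mathcal R^4(x)\,dx$ is
\begin{align}\label{offdiagonal}
&\ll T^{2+\varepsilon}\sum_{K\le y}\ \sum_{0\le k\ll\log T}2^{-k}\,W^*(K;2^kT^{-1/2})\\
&\ll T^{2+\varepsilon}(T^{-\lambda/2}+T^{-1/2}y^{1/2})\ll T^{2-\lambda/2+\varepsilon},\nonumber
\end{align}
where we used only that $0<\lambda\le1/4$. From \eqref{diagonal} and \eqref{offdiagonal},
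\begin{equation}\label{R4}
\int_T^{2T}\mathcal R^4(x)\,dx=\frac{3c_2}{32\pi^4}\int_T^{2T}x\,dx+O(T^{2-\lambda/2+\varepsilon}).
\end{equation}

This integral is $O(T^2)$, so H\"older's inequality gives $\int_T^{2T}|\mathcal R|^3dx\ll T^{7/4}$. By \eqref{voronoi} we have $\Delta-\mathcal R\ll T^{1/8+\varepsilon}$ on $[T,2T]$, whence
$$\int_T^{2T}|\Delta^4-\mathcal R^4|\,dx
\ll T^{1/8+\varepsilon}\int_T^{2T}|\mathcal R|^3dx+T^{3/2+\varepsilon}\ll T^{15/8+\varepsilon}.$$
Thus \eqref{R4} holds with $\Delta$ in place of $\mathcal R$. Replace $T$ by $T/2,T/4,\dots$ and add; the bounded interval left over contributes $O(1)$. We obtain \eqref{moment} with $\vartheta=\lambda/2=1/9$, which is Theorem \ref{t1}. \qed

\section{A preliminary lemma for Theorem \ref{t2}}

Lemma \ref{pairs} is wasteful when $B$ is much smaller than $A$. We reduce the loss by the familiar device of comparing two sequences through Cauchy's inequality, which is also used in \cite[Lemma 3]{Z}.

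\begin{lemma}\label{pairs2}
For $A\ge B\ge1$ and $\delta>0$ we have
$$\mathcal N(A,B;\delta)\ll A^\varepsilon(\delta AB+\delta^{1/2}AB^{1/2}).$$
\end{lemma}

\begin{proof}
For $\delta\le1/A$ this follows from Lemma \ref{pairs}, and for $\delta\ge1/3$ it is trivial. Otherwise cut $\mathbb R/\mathbb Z$ into equal half-open arcs of length between $\delta$ and $2\delta$, numbered cyclically, and fix the sign. Let $X_i$ count the $a\le A$ with $\sqrt a$ in the $i$th arc, and let $Y_i$ count the $b\le B$ with $\mp\sqrt b$ in that arc. The number of pairs in question is at most
$$\sum_iX_i(Y_{i-1}+Y_i+Y_{i+1})\le3\Bigl(\sum_iX_i^2\Bigr)^{1/2}\Bigl(\sum_iY_i^2\Bigr)^{1/2}.$$
If $\sqrt a-\sqrt{a'}$ is an integer, then $a=a'$ or both are squares. Hence Lemma \ref{pairs} and $\delta>1/A$ give
$$\sum_iX_i^2\le2A+\mathcal N(A,A;2\delta)\ll\delta A^{2+\varepsilon}.$$
In the same way $\sum_iY_i^2\ll B+\delta B^{2+\varepsilon}$, and the lemma follows.
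\end{proof}

\section{Proof of Theorem \ref{t2} and the corollaries}

Insert Lemma \ref{pairs2} into \eqref{reduction}. The expression under the maximum is now
$$\ll K^\varepsilon\bigl(\delta K^{1/2}(AB)^{1/4}+\delta^{1/2}K^{1/4}(A/B)^{1/4}\bigr).$$
Since $AB\ll K^4$ and $A/B\ll K$, we get
\begin{equation}\label{small2}
W^*(K;\delta)\ll K^\varepsilon\bigl(\delta K^{3/2}+(\delta K)^{1/2}\bigr)
\end{equation}
for $\delta<\frac18K^{-1/2}$. For larger $\delta$ this follows from \eqref{trivial}. Using \eqref{small2} for $K\le\delta^{-1/2}$ and Lemma \ref{large} for $K>\delta^{-1/2}$, we obtain \eqref{key} with $\lambda=1/4$. Section 3 then gives \eqref{moment} with $\vartheta=1/8$. \qed

\medskip
For the corollaries we replace \eqref{voronoi} by the formulas
\begin{align*}
P(x)&=-\frac{x^{1/4}}\pi\sum_{n\le y}\frac{r(n)}{n^{3/4}}
\cos\Bigl(2\pi\sqrt{nx}+\frac\pi4\Bigr)+O(x^{1/2+\varepsilon}y^{-1/2}),\\
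\frac{A(x)}{x^{(\kappa-1)/2}}&=\frac{x^{1/4}}{\pi\sqrt2}\sum_{n\le y}\frac{\tilde a(n)}{n^{3/4}}
\cos\Bigl(4\pi\sqrt{nx}-\frac\pi4\Bigr)+O(x^{1/2+\varepsilon}y^{-1/2}),
\end{align*}
valid for $2\le y\ll x$; see \cite[(1.15)]{IS} and \cite[Chapter 1]{J}. Apart from \eqref{voronoi}, Section 3 used only one property of the coefficients, namely that they are $O(n^\varepsilon)$. This holds for $r(n)$, and for $\tilde a(n)$ by Deligne's theorem \cite{D}. If $\tilde a(n)$ is complex, the bound for $\int|\mathcal R|^3dx$ follows by treating the real and imaginary parts separately. The first formula thus gives Corollary 1. The second gives
$$\int_1^Tx^{2-2\kappa}A^4(x)\,dx=\frac{3c(\tilde a)}{64\pi^4}T^2+O(T^{15/8+\varepsilon}),$$
and Corollary 2 follows on integrating by parts. \qed

\begin{thebibliography}{99}

\bibitem{D} P. Deligne, La conjecture de Weil. I, Publ. Math. IH\'ES {\bf 43} (1974), 273--307.

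\bibitem{I} A. Ivi\'c, The Riemann zeta-function, Wiley, New York, 1985.

\bibitem{IS} A. Ivi\'c and P. Sargos, On the higher moments of the error term in the divisor problem, Illinois J. Math. {\bf 51} (2007), 353--377. Numbering as in arXiv:math/0411537.

\bibitem{J} M. Jutila, Lectures on a method in the theory of exponential sums, Tata Institute of Fundamental Research, Bombay, 1987.

\bibitem{K} K.-L. Kong, Some mean value theorems for certain error terms in analytic number theory, thesis, The University of Hong Kong, 2014.

\bibitem{LZ} J. Li and M. Zhang, On the fourth power moment of the error term for the divisor problem with congruence conditions, arXiv:1711.10808.

\bibitem{RS} O. Robert and P. Sargos, Three-dimensional exponential sums with monomials, J. Reine Angew. Math. {\bf 591} (2006), 1--20.

\bibitem{Ti} E. C. Titchmarsh, The theory of the Riemann zeta-function, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

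\bibitem{Ts} K.-M. Tsang, Higher-power moments of $\Delta(x)$, $E(t)$ and $P(x)$, Proc. London Math. Soc. (3) {\bf 65} (1992), 65--84.

\bibitem{X} Y. Xiao, Moment estimates and discrepancy for sums of square roots modulo one, arXiv:2606.28986.

\bibitem{Z} W. Zhai, On higher-power moments of $\Delta(x)$ (III), Acta Arith. {\bf 118} (2005), 263--281; arXiv:0805.1523.

\bibitem{Zs} W. Zhai, A survey on moments of a class of error terms, Adv. Math. (China) {\bf 55} (2026), 481--504; arXiv:2607.17249.

\end{thebibliography}

\end{document}
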